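\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Scl}{S^{\mathrm{cl}}}
\DeclareMathOperator{\ad}{ad}

\title[The BFV structure of PC gravity: a short proof]{A short proof of the boundary BFV structure of Palatini--Cartan gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The constraint algebra and the BFV master equation of Palatini--Cartan gravity on a non-null boundary are derived from a few identities for one odd derivation, in all space--time dimensions greater than three at once. It is also shown that the master equation requires the ghost-dependent form of the structural constraint. With the classical form, an explicit term quadratic in the ghost momenta has to be added to the action.
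\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short, self-contained proof of the description, due to Canepa, Cattaneo and Schiavina \cite{CCS}, of the boundary structure of general relativity in the Palatini--Cartan (PC) formalism.

The boundary fields of PC theory are a coframe $e$ and a connection $\omega$. In dimension $N\geq4$ the boundary two-form is degenerate, and a point of the phase space determines $\omega$ only up to certain translations. The reduced phase space was constructed in \cite{CS} by the method of Kijowski and Tulczyjew \cite{KT}. Its cohomological resolution in the Batalin--Fradkin--Vilkovisky (BFV) formalism \cite{BF,Sta} was then obtained in \cite{CCS} in three steps, assuming that the boundary metric is nondegenerate:
\begin{enumerate}
\item a \emph{structural constraint} selects one connection in each class;
\item the remaining constraints are first class, with explicit brackets;
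\item the action built from the constraints and their structure functions satisfies the classical master equation.
\end{enumerate}
There, the first step is proved by counting equations in components, the second by computing six brackets one at a time, and the third by cancelling seventy-two terms. The coframe lemmas were later treated systematically in \cite{Can}, and the extensions to matter build on the master equation for pure gravity (see \cite{CCFT}). We know of no shorter derivation of that equation.

We prove the three steps as Theorems \ref{t:structural}, \ref{t:brackets} and \ref{t:BFV}, using no result of \cite{CCS}. The first is reduced to the Lefschetz property of a symplectic vector space. For the other two we subtract from the BRST operator the action of gauge transformations and tangential diffeomorphisms. The resulting derivation $D$ anticommutes with $d_\omega$ and has a very simple square. The seventy-two terms are then replaced by the computation of $D^2$ on a single section (Lemma \ref{l:ghosts}).

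One point in the statement of the third step has to be amended. The action depends on the representative $\omega$, and \cite{CCS} prescribes the one given by the classical structural constraint. \emph{Read literally, this prescription does not give a solution of the master equation}, as we prove in Proposition \ref{p:classical}. The same expression does give a solution once a ghost term is included in the structural constraint, and this is what Theorem \ref{t:BFV} states. A ghost-dependent structural constraint was already adopted by the same authors in their sequel \cite[Definition 26]{CCSb}. For a reader who wishes to keep the classical constraint, Proposition \ref{p:classical} supplies the one term missing from the action. Steps (1) and (2) hold as stated in \cite{CCS}.

Several ideas are borrowed. The structural constraint, the constraints and the action are those of \cite{CCS}, as is the use of $\lambda^2=0$ for the transversal ghost $\lambda$. That the redundant part of the connection is an auxiliary field appears in \cite{MERC,CCa}, and in the BV setting in \cite{CCb}. Shifting a BRST operator by the Lie derivative along the diffeomorphism ghost is a familiar device in supergravity \cite{BB}. The Lefschetz property is classical \cite[Proposition 1.2.30]{Huy}.

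\subsection{Structure of the paper}
Section \ref{s:overview} fixes the setting and the signs, and Section \ref{s:technical} contains the linear algebra. In Section \ref{s:constraints} we introduce $D$ and obtain the brackets of the constraints. The master equation is proved in Section \ref{s:master}. Section \ref{s:classical} compares the two structural constraints and is not needed elsewhere.

\section{Overview of the setting}\label{s:overview}

\subsection{Fields and signs}
Let $N\geq4$ and put $k=N-3$. The boundary $\Sigma$ is an $(N-1)$-manifold without boundary. If it is not compact, ghosts and variations are taken with compact support. It carries a vector bundle $\calV$ of rank $N$ with a Lorentzian (or Euclidean) metric $\eta$, and we write $\Omega^{i,j}=\Omega^i(\Sigma,\bigwedge^j\calV)$. We fix a nowhere vanishing section $e_n$ of $\calV$ and an orthogonal connection $\omega_0$.

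The fields are an orthogonal connection $\omega$ on $\calV$ and a coframe $e=dx^ae_a\in\Omega^{1,1}$. The coframe ranges over the set $\calU$ where $e_1,\dots,e_{N-1},e_n$ is a basis of every fibre and $g_{ab}=\eta(e_a,e_b)$ is nondegenerate. The indices $a,b,\dots$ are tangential and are moved with $g$. For a section $Z$ of $\calV$ we write
\[
Z=Z^{(a)}e_a+Z^{(n)}e_n,\qquad Z^\parallel=Z^{(a)}\partial_a .
\]
The ghosts are $c\in\Omega^{0,2}[1]$, $\xi\in\mathfrak X(\Sigma)[1]$ and $\lambda\in\Omega^{0,0}[1]$.

All signs follow the Koszul rule for the total parity. This is the sum of $i+j$, the ghost number, and the degree in the differential $\delta$ on the space of fields. Thus $e$ is even, while $e_n$, $\delta e$ and the ghosts are odd. Wedge products are understood, and brackets of operators are graded commutators. Elements of $\Omega^{N-1,N}$ are integrated as densities, as in \cite{CCS}. We write the volume element on the right, so that $\delta$ and vector fields on the space of fields pass through $\int=\int_\Sigma$ without signs.

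We identify $\bigwedge^2\calV$ with $\mathfrak{so}(\calV)$ by $[xy,w]=\eta(y,w)x-\eta(x,w)y$. Each $u\in\Omega^{\bullet,2}$ then defines a derivation $\ad u=[u,\cdot\,]$, which determines $u$, and $d_\omega^2=\ad F_\omega$. For vector fields on $\Sigma$ of either parity, put $\iota_\xi=\xi^a\iota_{\partial_a}$ and $\Lie^\omega_\xi=[\iota_\xi,d_\omega]$. We use the standard Cartan formulas
\begin{equation}\label{e:cartan}
\Lie^\omega_\xi=\Lie^{\omega_0}_\xi+\ad\iota_\xi(\omega-\omega_0),\qquad
[\Lie^\omega_\xi,d_\omega]=\ad\iota_\xi F_\omega,\qquad
[\Lie^\omega_\xi,\iota_\zeta]=\iota_{[\xi,\zeta]},
\end{equation}
and, for odd $\xi$,
\begin{equation}\label{e:square}
(\Lie^\omega_\xi)^2=\tfrac12\Lie^\omega_{[\xi,\xi]}+\tfrac12\ad\iota_\xi\iota_\xi F_\omega .
\end{equation}
A vector field $V$ on the space of fields satisfies $[V,d_\omega]=\ad(V\omega)$, and so does $\delta$.

\subsection{The phase space}
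The space $\widetilde F$ of pairs $(e,\omega)$ carries the two-form
\[
\varpi_f=\int e^k\,\delta e\,\delta\omega .
\]
For a given $e$, set
\[
\calK=\{v\in\Omega^{1,2}: e^kv=0\},\qquad \calI=e^k\,\Omega^{1,1}\subset\Omega^{N-2,N-2}.
\]
The phase space $F$ is the quotient of $\widetilde F$ by $\omega\sim\omega+v$, $v\in\calK$. By Lemma \ref{l:linear}(1) below, $p=e^k(\omega-\omega_0)$ identifies $F$ with $\calU\times\Omega^{N-2,N-1}$. Since $\delta e\,\delta e=0$, we have $\varpi_f=\int\delta e\,\delta p$, so $F$ is symplectic.

Hamiltonian vector fields and brackets are defined by $\iota_{V_f}\varpi=\delta f$ and $\{f,h\}=\iota_{V_f}\iota_{V_h}\varpi$. The next observation allows us to compute them before taking the quotient.

\begin{remark}\label{r:section}
Let $s$ be a section of a projection $\pi$ onto a symplectic manifold with form $\varpi$, and let $f$ be a function on the total space. Suppose that a vector field $V$ along $s$ satisfies $\iota_V\pi^*\varpi=\delta f$. Pulling back by $s$ shows that $\pi_*V$ is the Hamiltonian vector field of $f\circ s$. Hence $\{f\circ s,f\circ s\}=\iota_V\iota_V\pi^*\varpi$, whether or not $V$ is tangent to $s$.
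\end{remark}

\section{Technical results}\label{s:technical}

Everything in this section is pointwise on $\Sigma$. Let $\calE=\bigoplus\calE^{i,j}$ be the subalgebra generated by the $dx^a$ and the $e_a$, and let $\calE^r$ be its part of total degree $r$. Multiplication by $e$ respects the splitting
\[
\Omega^{i,j}=\calE^{i,j}\oplus e_n\calE^{i,j-1}.
\]

\begin{lemma}\label{l:lefschetz}
For $r\leq N-1$, multiplication by $e^{N-1-r}$ is a bijection $\calE^r\to\calE^{2N-2-r}$. In particular, $e^{k+1}$, $e^k$ and $e^{k-1}$ are injective on $\calE^1$, $\calE^2$ and $\calE^3$ respectively.
\end{lemma}

\begin{proof}
The algebra $\calE$ is the tensor product over $a$ of the algebras spanned by $1,dx^a,e_a,dx^ae_a$ (no sum). Each factor is an $\mathfrak{sl}_2$-module, a doublet plus two singlets, whose raising operator is multiplication by $dx^ae_a$. So $e$ is the raising operator of $\calE$, and $\calE^r$ is the space of weight $r-(N-1)$. In a finite-dimensional $\mathfrak{sl}_2$-module, the $m$th power of the raising operator maps weight $-m$ bijectively onto weight $m$.
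\end{proof}

\begin{lemma}\label{l:linear}
Let $e\in\calU$.
\begin{enumerate}
\item Multiplication by $e^k$ maps $\Omega^{1,2}$ onto $\Omega^{N-2,N-1}$. Moreover, $\calK\subset\calE^{1,2}$, and $\calI$ is the annihilator of $\calK$.
\item If $\alpha\in\Omega^{2,1}$ satisfies $e^k\alpha=0$ and $e_ne^{k-1}\alpha\in\calI$, then $\alpha=0$.
\item For $v\in\calK$ we have $e^k[v,e]=0$, and $v\mapsto e_ne^{k-1}[v,e]$ is an isomorphism $\calK\to\Omega^{N-2,N-2}/\calI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $e^k$ is injective on $\calE^1$ and $\calE^2$, it is injective on $\Omega^{1,1}$ and on $e_n\calE^{1,1}$. The latter gives $\calK\subset\calE^{1,2}$. The other claims follow because $e^k|_{\Omega^{1,2}}$ is the transpose of $e^k|_{\Omega^{1,1}}$ under the perfect pairings into $\Omega^{N-1,N}$.

(2) The first condition kills the component of $\alpha$ in $e_n\calE^{2,0}$, so $\alpha\in\calE^{2,1}$. The second then says that $e^{k-1}\alpha=e^ks$ for some $s\in\calE^{1,0}$. Multiplying by $e$ gives $e^{k+1}s=0$. Hence $s=0$, and then $\alpha=0$.

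(3) Let $\theta$ be the even derivation of $\calE$ with $\theta(dx^a)=0$ and $\theta(e_a)=g_{ab}dx^b$. Then $\theta e=0$, and $[v,e]=-\theta v$ for $v\in\calE^{1,2}$. Thus $e^k[v,e]=-\theta(e^kv)=0$ on $\calK$.

By (1), the two spaces have the same dimension. If $v$ is mapped to zero, then $[v,e]=0$ by (2). Write $v=\frac12v_c{}^{ab}dx^ce_ae_b$ and $[v,e]=\frac12T^a{}_{bc}dx^bdx^ce_a$. Then $T_{abc}=v_{bac}-v_{cab}$, which is inverted by the Levi-Civita formula
\begin{equation}\label{e:LC}
2v_{cab}=T_{cab}-T_{abc}-T_{bca}.
\end{equation}
Since $g$ is nondegenerate, $v=0$.
\end{proof}

\section{Constraint analysis}\label{s:constraints}

\subsection{The structural constraint}

\begin{theorem}\label{t:structural}
Let $e\in\calU$ and $\tau_0\in\Omega^{N-2,N-2}$. Each class of connections modulo $\calK$ contains exactly one $\omega$ such that
\begin{equation}\label{e:structural}
k\,e_ne^{k-1}d_\omega e+\tau_0\in\calI .
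\end{equation}
If $\tau_0=0$, this $\omega$ satisfies $d_\omega e=0$ if and only if $e^kd_\omega e=0$.
\end{theorem}

\begin{proof}
Since $d_{\omega+v}e=d_\omega e+[v,e]$, the first claim is Lemma \ref{l:linear}(3). The second is Lemma \ref{l:linear}(2).
\end{proof}

The representative is found by inverting a bundle isomorphism. It therefore depends smoothly and locally on the data, and $\tau_0$ may depend on graded parameters. For $\tau_0=0$, \eqref{e:structural} is the \emph{classical structural constraint} of \cite{CCS}, and we call $\omega$ the \emph{classical representative}.

\subsection{A covariant differential}\label{s:D}
In this subsection $\omega$ is unconstrained. With $\Lambda$ the cosmological constant, put
\[
\rho=\lambda e_n,\qquad B=\frac{e^{k+1}}{k+1},\qquad G=e^kF_\omega+\frac{\Lambda}{(N-1)!}e^{N-1}.
\]
The constraints are
\[
L_c=\int c\,d_\omega B,\qquad
P_\xi=\int\iota_\xi B\,F_\omega+\iota_\xi(\omega-\omega_0)\,d_\omega B,\qquad
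H_\lambda=\int\rho\,G .
\]
We abbreviate $M=L_c+P_\xi$, $H=H_\lambda$ and $S_0=M+H$.

Gauge transformations and tangential diffeomorphisms act on $\Omega^{\bullet,\bullet}$ by the odd derivation
\[
A=\ad c-\Lie^{\omega_0}_\xi=\ad c'-\Lie^\omega_\xi,\qquad c'=c+\iota_\xi(\omega-\omega_0).
\]
The integral of $A$ applied to an element of $\Omega^{N-1,N}$ vanishes. We define $A\omega=d_\omega c'-\iota_\xi F_\omega$, so that, by \eqref{e:cartan},
\begin{equation}\label{e:Ad}
[A,d_\omega]=\ad(A\omega).
\end{equation}
Let $z=(Ae_n)^\parallel$ and $\zeta=(A\rho)^\parallel$. The Leibniz rule gives
\begin{equation}\label{e:zeta}
\zeta=-\lambda z,\qquad (A\rho)^{(n)}=A\lambda-\lambda(Ae_n)^{(n)} .
\end{equation}

We introduce three odd vector fields on the space of fields and ghosts, listing only their nonzero components:
\begin{gather*}
Xe=Ae,\qquad X\omega=A\omega;\qquad\qquad Ee=d_\omega\rho;\\
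Yc=\tfrac12[c,c]-\Lie^{\omega_0}_\xi c+\tfrac12\iota_\xi\iota_\xi F_{\omega_0}-\iota_\zeta(\omega-\omega_0),\qquad
Y\xi=-\tfrac12[\xi,\xi]+\zeta,\qquad Y\lambda=(A\rho)^{(n)}.
\end{gather*}
Finally, we set
\[
q=X+E+Y,\qquad D=q-A .
\]
Both are odd derivations of the algebra of field-dependent elements of $\Omega^{\bullet,\bullet}$.

\begin{lemma}\label{l:D}
We have $[Y,A]=A^2-\Lie^\omega_\zeta$, and
\begin{equation}\label{e:D}
De=d_\omega\rho,\qquad D\rho=-\iota_\zeta e,\qquad [D,d_\omega]=0,\qquad D^2=q^2+\Lie^\omega_\zeta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:square},
\[
A^2=\ad\bigl(\tfrac12[c,c]-\Lie^{\omega_0}_\xi c+\tfrac12\iota_\xi\iota_\xi F_{\omega_0}\bigr)+\tfrac12\Lie^{\omega_0}_{[\xi,\xi]} .
\]
Comparison with $[Y,A]=\ad(Yc)-\Lie^{\omega_0}_{Y\xi}$ gives the first claim. The formulas for $De$ and $D\rho$ restate the definitions, and $[D,d_\omega]=0$ is \eqref{e:Ad}. Finally, $D^2=q^2-[q,A]+A^2$, and $[q,A]=[Y,A]$ because $A$ depends only on the ghosts.
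\end{proof}

We denote by $\delta_f$ the variation with respect to $e$ and $\omega$ alone.

\begin{lemma}\label{l:S0}
We have $\iota_X\varpi_f=\delta_fM$ and $(\frac12X+Y)M+qH=0$.
\end{lemma}

\begin{proof}
Forms of degree $N$ vanish on $\Sigma$, so contractions can be moved from one factor of $BF_\omega$ to the other. Together with an integration by parts, this gives $M=\int B\,A\omega$. Taking the commutator of \eqref{e:Ad} with $\delta_f$ and with $Y$, and using Lemma \ref{l:D} and \eqref{e:cartan}, we find
\[
\delta_f(A\omega)=-A\,\delta\omega,\qquad Y(A\omega)=A(A\omega)-\iota_\zeta F_\omega .
\]
As $\varpi_f=\int\delta B\,\delta\omega$, the first formula yields $\delta_fM=\int\delta B\,A\omega+AB\,\delta\omega=\iota_X\varpi_f$. Hence $\frac12XM=\int AB\,A\omega=-\int B\,A(A\omega)$, and the second formula yields
\[
(\tfrac12X+Y)M=-\int B\,\iota_\zeta F_\omega=\int\iota_\zeta e\;e^kF_\omega=\int\iota_\zeta e\;G .
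\]
The last step uses $e^N=0$.

By \eqref{e:D} we have $DF_\omega=0$, so $DG$ is a multiple of $d_\omega\rho$. Also $\rho\,d_\omega\rho=\frac12d_\omega(\rho^2)=0$. Therefore $qH=\int D(\rho G)=-\int\iota_\zeta e\;G$.
\end{proof}

\subsection{Poisson brackets of constraints}
Since $\delta F_\omega=-d_\omega\delta\omega$, an integration by parts shows that the variation of $K=H$ has the form
\begin{equation}\label{e:form}
\delta_fK=\int(e^kd_\omega\rho+\lambda\tau)\,\delta\omega+\lambda\beta\,\delta e ,
\end{equation}
with $\tau=k\,e_ne^{k-1}d_\omega e$ and some $\beta\in\Omega^{N-2,N-1}$. By Lemma \ref{l:linear}(1), the classical structural constraint $\tau\in\calI$ thus says that $H$ is stationary along $\calK$. This is why $\beta$ and the full Hamiltonian vector field never have to be computed.

\begin{lemma}\label{l:bracket}
Let $K$ be a functional whose variation has the form \eqref{e:form} for some $\tau$ and $\beta$. Wherever $\tau\in\calI$, there is a vector $V$ with $\iota_V\varpi_f=\delta_f(M+K)$, and
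\[
\tfrac12\iota_V\iota_V\varpi_f=\tfrac12XM+(X+E)K .
\]
\end{lemma}

\begin{proof}
Write $\tau=e^k\sigma$ and, by Lemma \ref{l:linear}(1), $\beta=e^k\phi$. The vector $W$ with $We=d_\omega\rho+\lambda\sigma$ and $W\omega=\lambda\phi$ satisfies $\iota_W\varpi_f=\delta_fK$, so we take $V=X+W$. Then $\iota_X\iota_X\varpi_f=XM$ and $\iota_X\iota_W\varpi_f=XK$. Since $\lambda^2=0$,
\[
\tfrac12\iota_W\iota_W\varpi_f=\int e^k(d_\omega\rho+\lambda\sigma)\lambda\phi=\int\lambda\beta\,d_\omega\rho=EK .\qedhere
\]
\end{proof}

\begin{theorem}\label{t:brackets}
Evaluated on the classical representative, $L_c$, $P_\xi$ and $H_\lambda$ are first-class constraints on $F$. With $J_Z=P_{Z^\parallel}-L_{Z^{(a)}(\omega-\omega_0)_a}+H_{Z^{(n)}}$, their brackets are
\begin{align*}
\tfrac12\{L_c,L_c\}&=-\tfrac12L_{[c,c]},&
\tfrac12\{P_\xi,P_\xi\}&=\tfrac12P_{[\xi,\xi]}-\tfrac12L_{\iota_\xi\iota_\xi F_{\omega_0}},\\
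\{L_c,P_\xi\}&=L_{\Lie^{\omega_0}_\xi c},&
\{L_c,H_\lambda\}&=-J_{[c,\lambda e_n]},\\
\{H_\lambda,H_\lambda\}&=0,&
\{P_\xi,H_\lambda\}&=J_{\Lie^{\omega_0}_\xi(\lambda e_n)} .
\end{align*}
\end{theorem}

\begin{proof}
Remark \ref{r:section}, Lemma \ref{l:bracket} with $K=H$, and Lemma \ref{l:S0} give
\[
\tfrac12\{S_0,S_0\}=\tfrac12XM+(X+E)H=-YS_0=-L_{Yc}-P_{Y\xi}-H_{Y\lambda}.
\]
The six relations are the parts of this identity that are homogeneous in each of $c$, $\xi$ and $\lambda$.
\end{proof}

These are the relations of \cite{CCS}, where the factor $\frac12$ on the left is absorbed in the notation for the bracket of a constraint with itself.

\section{The BFV data}\label{s:BFV}

\subsection{The master equation}\label{s:master}
The BFV space of fields $\mathcal F$ is the product of $F$ with the cotangent bundle of the space of ghosts. The ghost momenta are $c^\dag\in\Omega^{N-1,N-2}[-1]$, $\lambda^\dag\in\Omega^{N-1,N}[-1]$, and a one-form $\xi^\dag$ with components $\xi^\dag_a\in\Omega^{N-1,N}[-1]$. The symplectic form is
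\[
\varpi=\varpi_f+\int\delta c\,\delta c^\dag+\delta\lambda\,\delta\lambda^\dag+\delta\xi^a\,\delta\xi^\dag_a .
\]
With $Z=[c,\lambda e_n]-\Lie^{\omega_0}_\xi(\lambda e_n)$, the action of \cite{CCS} is
\begin{equation}\label{e:action}
\begin{split}
\widetilde S=\int{}& c\,e^kd_\omega e+\iota_\xi e\,e^kF_\omega+\iota_\xi(\omega-\omega_0)e^kd_\omega e
+\lambda e_n\Bigl(e^kF_\omega+\frac{\Lambda}{(N-1)!}e^{N-1}\Bigr)\\
&+\bigl(\tfrac12[c,c]-\Lie^{\omega_0}_\xi c+\tfrac12\iota_\xi\iota_\xi F_{\omega_0}\bigr)c^\dag-\tfrac12[\xi,\xi]^a\xi^\dag_a\\
&+Z^{(a)}\bigl(\xi^\dag_a-(\omega-\omega_0)_ac^\dag\bigr)+Z^{(n)}\lambda^\dag .
\end{split}
\end{equation}
As $Z=A\rho$, this is $\widetilde S=S_0+S_1$ with
\[
S_1=\int(qc)\,c^\dag+(q\xi)^a\xi^\dag_a+(q\lambda)\,\lambda^\dag .
\]
We let $q$ act trivially on the ghost momenta. The heart of the proof is the following lemma.

\begin{lemma}\label{l:ghosts}
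We have $q^2c=0$, $q^2\xi=0$ and $q^2\lambda=0$.
\end{lemma}

\begin{proof}
By \eqref{e:cartan}, $[D,\iota_\zeta]=\iota_{\zeta'}$, where $\zeta'=q\zeta+[\xi,\zeta]$. We compute $D^2\rho$ in two ways from \eqref{e:D}:
\[
(q^2\lambda)e_n+\iota_\zeta d_\omega\rho=D^2\rho=-D(\iota_\zeta e)=-\iota_{\zeta'}e+\iota_\zeta d_\omega\rho .
\]
Thus $(q^2\lambda)e_n+\iota_{\zeta'}e=0$. Since $e_n$ and the $e_a$ are independent, $q^2\lambda=0$ and $\zeta'=0$.

Now $D$ anticommutes with both $\iota_\zeta$ and $d_\omega$, so it commutes with $\Lie^\omega_\zeta$. Hence $q^2=D^2-\Lie^\omega_\zeta$ commutes with $D$, and therefore with $A=q-D$:
\[
0=[q^2,A]=\ad(q^2c)-\Lie^{\omega_0}_{q^2\xi}.
\]
Acting on functions on $\Sigma$ gives $q^2\xi=0$, and then $q^2c=0$.
\end{proof}

\begin{theorem}\label{t:BFV}
Let $N\geq4$. Let $S$ be the function on $\mathcal F$ obtained by evaluating \eqref{e:action} on the unique representative $\omega$ that satisfies the structural constraint
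\begin{equation}\label{e:BFVstructural}
k\,e_ne^{k-1}d_\omega e+\iota_zc^\dag\in\calI,\qquad z=\bigl([c,e_n]-\Lie^{\omega_0}_\xi e_n\bigr)^\parallel .
\end{equation}
Then $\{S,S\}=0$, so $(\mathcal F,\varpi,S)$ is a BFV structure. Its part without ghost momenta is the sum of the constraints of Theorem \ref{t:brackets}.
\end{theorem}

\begin{proof}
The representative exists and is unique by Theorem \ref{t:structural}. It is the classical one when $c^\dag=0$, which gives the last claim.

By \eqref{e:zeta}, $S_1$ depends on $e$ and $\omega$ only through terms that are algebraic in these fields and have a factor $\lambda$. The only term containing $\omega$ is $\lambda\,\iota_z(\omega-\omega_0)\,c^\dag$. Its variation in $\omega$ is $-\lambda(\iota_z\delta\omega)c^\dag=\lambda(\iota_zc^\dag)\delta\omega$, because $\delta\omega\,c^\dag$ has form degree $N$. So the variation of $K=H+S_1$ has the form \eqref{e:form}, with $\tau$ equal to the left-hand side of \eqref{e:BFVstructural}.

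Where \eqref{e:BFVstructural} holds, the equation $\iota_Q\varpi=\delta\widetilde S$ is therefore solved by $Q=V+Y+Y^\dag$. Here $V$ is given by Lemma \ref{l:bracket}. The vector $Y^\dag$ points along the ghost momenta and is defined by requiring $\iota_{Y^\dag}\varpi$ to be the variation of $\widetilde S$ in the ghosts. By Remark \ref{r:section} and Lemma \ref{l:bracket},
\begin{align*}
\tfrac12\{S,S\}=\tfrac12\iota_V\iota_V\varpi_f+\iota_Y\iota_{Y^\dag}\varpi
&=\tfrac12XM+(X+E)(H+S_1)+Y\widetilde S\\
&=\bigl((\tfrac12X+Y)M+qH\bigr)+qS_1 .
\end{align*}
The first summand vanishes by Lemma \ref{l:S0}, and the second by Lemma \ref{l:ghosts}.
\end{proof}

\subsection{The classical representative}\label{s:classical}
Let $\Scl$ be the function on $\mathcal F$ obtained by evaluating \eqref{e:action} on the classical representative. By Lemma \ref{l:lefschetz}, there is a unique two-form $\gamma=\frac12\gamma_{ab}dx^adx^b$ of ghost number $-1$ such that $c^\dag-e_ne^k\gamma\in\calE$. Put $u_b=z^a\gamma_{ab}$. Note that $z^a$ and $\gamma_{ab}$ are odd, while $u_b$ is even.

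\begin{proposition}\label{p:classical}
We have $S=\Scl+R$, where
\[
R=-\frac{N}{4(N-1)(N-2)^2}\int\lambda e_n\,e^{N-1}\,g^{ab}u_au_b .
\]
In particular, $\Scl+R$ satisfies the master equation. If $e_n$ is not everywhere null, then $\{\Scl,\Scl\}\neq0$.
\end{proposition}

\begin{proof}
Let $\omega$ be the classical representative and $\omega+v$ the one satisfying \eqref{e:BFVstructural}. The function $f(r)=\widetilde S(\omega+rv)$ is a polynomial of degree at most two. The variations computed above give $f'(1)=0$ and $f'(0)=\int\lambda\,\iota_zv\,c^\dag$. Hence
\[
S-\Scl=f(1)-f(0)=\tfrac12\int\lambda\,\iota_zv\,c^\dag .
\]

To find $v$, note that $\calE^{N-2,N-2}\subset\calI$ by Lemma \ref{l:lefschetz}, so that $\iota_zc^\dag\equiv k\,e_ne^{k-1}(\iota_ze)\gamma$ modulo $\calI$. Since $\iota_z(e^{k+1}\gamma)=0$, the form
\[
\alpha=[v,e]+(\iota_ze)\gamma+\frac{e\,\iota_z\gamma}{N-2}
\]
satisfies both hypotheses of Lemma \ref{l:linear}(2), and so it vanishes. In the notation of \eqref{e:LC}, and using $z^cz_c=0$, this gives
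\[
T_{abc}=z_a\gamma_{bc}-\frac{g_{ab}u_c-g_{ac}u_b}{N-2},\qquad
\iota_zv=-\frac{N}{2(N-2)}\,z^au^be_ae_b .
\]
The formula for $R$ now follows from
\[
e_ae_b\,dx^cdx^d\,e^k=-\frac{\delta_a^c\delta_b^d-\delta_a^d\delta_b^c}{(N-1)(N-2)}\,e^{N-1}.
\]

For the last claim, take the part of $\{\Scl+R,\Scl+R\}=0$ that is linear in the ghost momenta. As $R$ is quadratic in $c^\dag$, it contributes to this part only through its derivative in the direction $c^\dag\mapsto e^kd_\omega e$, which is the $c^\dag$-component of the Hamiltonian vector field of $S_0$. Let $e_nt$, with $t\in\calE^{2,0}$, be the $e_n$-component of $d_\omega e$. Then the linear part of $\{\Scl,\Scl\}$ is a nonzero constant times
\begin{equation}\label{e:defect}
\int\lambda e_n\,e^{N-1}\,g^{ab}\,(z^c\gamma_{ca})(z^dt_{db}) .
\end{equation}

Consider a point where $e_n$ is not null, and choose coordinates in which $g$ is diagonal there. For $\xi=0$ and $c=c^ae_ae_n$ we have $z^a=\eta(e_n,e_n)c^a$, so $z$ is arbitrary. The form $t$ is arbitrary too: adding $h_a{}^bdx^ae_be_n$ to $\omega$ changes it by $-h_{ab}dx^adx^b$, while translations by $\calK$ leave it unchanged. For $t=dx^1dx^3$, the monomial $z^2\gamma_{23}z^1$ occurs in \eqref{e:defect} with coefficient $g^{33}\neq0$. Since $\lambda$ is arbitrary, \eqref{e:defect} does not vanish identically.
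\end{proof}

\begin{remark}
The discrepancy with \cite{CCS} arises as follows. The proof given there differentiates $S_1$ along a vector field that contains $X$. Since $e_n$ is held fixed, $X$ is in general not tangent to the classical structural constraint, and it has to be corrected by an element of $\calK$. The correction has no effect on $S_0$, which is stationary along $\calK$, but it does act on the term $\iota_\zeta(\omega-\omega_0)c^\dag$. Condition \eqref{e:BFVstructural} makes the whole action stationary along $\calK$. The defect \eqref{e:defect} vanishes when $e^kd_\omega e=0$, and the reduced phase space is not affected.
\end{remark}

\end{document}
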